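# A short proof of the Barwell–Raines theorem on ω-limit sets of dendrite Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwell and Raines proved that the ω-limit sets of the shift on Baldwin's dendrite $D_\tau$ are exactly the nonempty closed internally chain transitive sets. The same then holds for every quadratic Julia set that is a dendrite. We prove their theorem from the definitions in about a page, treating all kneading sequences at once. The argument also gives their shadowing theorem, in a stronger form.

## 1. Statement and background

### Dynamical notions

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. The set $\omega(z)$ consists of the subsequential limits of $(f^nz)_{n\ge0}$.

A *$\delta$-pseudo-orbit* is a sequence $(x_n)_{n\ge 0}$ with $d(fx_n,x_{n+1})<\delta$ for all $n$. A *$\delta$-chain* is a finite sequence with the same property and at least one step. A set $B$ is *internally chain transitive* if, for all $a,b\in B$ and $\delta>0$, there is a $\delta$-chain in $B$ from $a$ to $b$.

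The map $f$ has *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(x_n)$ admits a point $z$ with $d(f^nz,x_n)<\varepsilon$ for all $n$.

### Baldwin's spaces

Let $\Lambda$ be the set of sequences $u=u(0)u(1)\dots$ in the symbols $0,1,*$. Give it the non-Hausdorff topology generated by the sets
$$U(n,i)=\{u:u(n)=i\},\qquad n\ge0,\quad i\in\{0,1\}.$$
The shift $\sigma$ is continuous. We say that $u$ and $v$ *clash at $n$* if $\{u(n),v(n)\}=\{0,1\}$. We write $u\perp v$ if they clash somewhere, and otherwise call them *compatible*.

For $\tau\in\Lambda$, let $D_\tau$ be the set of $x\in\Lambda$ such that, for every $n\ge0$,
$$
x(n)=*\ \Longrightarrow\ \sigma^{n+1}x=\tau,
\qquad\qquad
x(n)\ne *\ \Longrightarrow\ \sigma^{n+1}x\perp\tau. \tag{1}
$$
Clearly $\sigma D_\tau\subseteq D_\tau$. Call $\tau$ *acceptable* if $\tau\in D_\tau$.

These are the definitions of [6, §2], restated. There, $x$ is admissible if the first implication in (1) holds and each $\sigma^nx$ other than $*\tau$ clashes with $*\tau$. This is equivalent to (1). Acceptability is defined there by two conditions: $\tau(n)=*$ exactly when $\sigma^{n+1}\tau=\tau$, and each $\sigma^n\tau$ other than $\tau$ clashes with $\tau$. Together these say that $\tau$ satisfies (1).

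From now on, $\tau$ is acceptable and $D=D_\tau$. Baldwin [1, 2] showed that $D$ is a dendrite. We need only that it is compact and metrizable, and we reprove this in §3. Let $d$ be any metric inducing its topology.

> **Theorem** (Barwell–Raines [6, Theorem 4.3]). A nonempty set $B\subseteq D$ is closed and internally chain transitive if and only if $B=\omega(z)$ for some $z\in D$.

Baldwin also proved that if the Julia set $J_c$ of $f_c(z)=z^2+c$ is a dendrite, then $f_c|_{J_c}$ is topologically conjugate to $\sigma|_{D_\tau}$ for some acceptable $\tau$ ([1, 2]; see [6, Theorem 2.3]). A conjugacy of compact metric systems preserves both conditions in the Theorem. So, exactly as in [6], we obtain the following.

> **Corollary.** If $J_c$ is a dendrite, the ω-limit sets of $f_c|_{J_c}$ are exactly its nonempty closed internally chain transitive sets.

### Previous work

The only proof of the Theorem that I know is the original one. It first establishes shadowing [6, Theorem 4.2] by tracking the "flips" between $0$ and $1$ in the array formed by a pseudo-orbit. This takes five lemmas and two propositions [6, §3], including combinatorics of overlapping words and estimates on return times. Periodic, non-recurrent, and recurrent non-periodic $\tau$ are treated separately. A second construction then splices infinitely many shadowing points together. Barwell, Meddaugh and Raines [5] proved the analogous theorem for circular Julia sets.

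Several general results are also relevant.

- Hirsch, Smith and Zhao [8] showed that ω-limit sets are internally chain transitive. They also showed that every nonempty compact internally chain transitive set is the limit set of an *asymptotic pseudo-orbit*, a sequence with $d(fx_n,x_{n+1})\to0$.
- Barwell, Good, Oprocha and Raines [4, Theorem 1.1] deduced the conclusion of the Theorem for maps with *limit shadowing*, meaning that every asymptotic pseudo-orbit is asymptotic to an orbit. Good and Meddaugh [7] characterized that conclusion by a weaker shadowing property.
- Meddaugh and Raines [9] showed that ordinary shadowing makes every nonempty closed internally chain transitive set a Hausdorff limit of ω-limit sets.

To apply these results one must still prove a shadowing property for $D$, which is the hard part of [6]. The classical criteria for expanding or positively expansive maps do not apply, because a dendrite Julia set contains the critical point. The ball-expanding criterion of [3] allows critical points, but it needs a metric adapted to the dynamics.

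### What is new

The contribution is the proof. Its key step, Lemma 2, says that *any* point compatible with the first symbols of a sufficiently fine pseudo-orbit shadows it.

One passage to the limit proves this and replaces all of [6, §3]. No flips, return times, recurrence cases or special metrics are needed. Moreover, the shadowing point does not depend on $\varepsilon$, so no splicing is needed either. We use no lemma from [6] and no general shadowing theorem.

Some ingredients are old. Reading off first symbols is the standard method for shifts of finite type [11], and it is also the starting point of [6]. Lemma 1 is a basic feature of symbolic models of these dendrites (compare [1, 10]), and I claim no novelty for it. The limit argument resembles one used for expansive maps in [4, §3]. The passage between internally chain transitive sets and pseudo-orbits is that of [8] and [4]. We prove all of these steps below.

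## 2. The proof

**Lemma 1.**

(a) *Any two distinct points of $D$ clash.*

(b) *Every $u\in\Lambda$ is compatible with some point of $D$.*

*Proof.* (a) Let $x,y\in D$ with $x(n)\neq y(n)$. If neither symbol is $*$, they clash at $n$. Otherwise, say $x(n)=*\ne y(n)$. Then (1) gives $\sigma^{n+1}x=\tau\perp\sigma^{n+1}y$.

(b) Replacing each $*$ by $0$, we may assume that $u$ has no $*$. If $\sigma^{n+1}u\perp\tau$ for all $n\ge0$, then $u$ itself lies in $D$.

Otherwise some tail of $u$ is compatible with the point $\tau\in D$, and we work back to $u$ one symbol at a time. Suppose that $\sigma^{n+1}u$ is compatible with $y\in D$. If $y=\tau$, prefix $*$ to $y$. If $y\neq\tau$, then $y\perp\tau$ by (a), and we prefix $u(n)$ to $y$. In both cases the new sequence satisfies (1) and is compatible with $\sigma^nu$. ∎

Say that $z\in D$ *follows* a sequence $(x_n)_{n\ge0}$ of points of $D$ if $z$ is compatible with the sequence of first symbols
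$$x_0(0)\,x_1(0)\,x_2(0)\dots$$
By Lemma 1(b), every sequence in $D$ is followed by some point. If $z$ follows $(x_n)$, then $\sigma^Nz$ follows the tail $(x_{N+n})_{n\ge0}$.

**Lemma 2.** *For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $z$ follows a $\delta$-pseudo-orbit $(x_n)$, we have $d(\sigma^nz,x_n)<\varepsilon$ for all $n$.*

*Proof.* The hypotheses pass to tails, so it suffices to find a $\delta$ that guarantees $d(z,x_0)<\varepsilon$. Suppose there is none. Then for each $k\geq1$ there is a $1/k$-pseudo-orbit $(x^k_n)_{n\ge0}$, followed by a point $z^k$, with $d(z^k,x^k_0)\ge\varepsilon$.

Pass to a subsequence along which $z^k\to z$ and $x^k_0\to x$ in $D$. Since $\sigma$ is continuous and $d(\sigma x^k_n,x^k_{n+1})<1/k$, induction on $n$ gives
$$x^k_n\to\sigma^nx\qquad\text{for each fixed }n.$$

As $z\ne x$, Lemma 1(a) gives a position $n$ and symbols $i,j$ with
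$$z(n)=i,\qquad x(n)=j,\qquad \{i,j\}=\{0,1\}.$$
The open sets $U(n,i)$ and $U(0,j)$ contain $z$ and $\sigma^nx$ respectively. So for large $k$ we have $z^k(n)=i$ and $x^k_n(0)=j$. This contradicts the assumption that $z^k$ follows $(x^k_n)_{n\ge0}$. ∎

**Proof of the Theorem.** Let $B$ be nonempty, closed and internally chain transitive, and fix $b\in B$. For each $k\ge1$, choose a $1/k$-chain in $B$ from $b$ to $b$ that visits every point of a finite $1/k$-dense subset of $B$. Concatenate these chains, identifying the end of each with the start of the next. The resulting sequence $(x_n)$ satisfies $d(\sigma x_n,x_{n+1})\to0$, and its set of subsequential limits is exactly $B$.

Let $z$ follow $(x_n)$. Given $\varepsilon>0$, take $\delta$ from Lemma 2. For large $N$, the tail $(x_{N+n})_{n\ge0}$ is a $\delta$-pseudo-orbit followed by $\sigma^Nz$. Hence $d(\sigma^nz,x_n)<\varepsilon$ for all $n\ge N$. Thus $d(\sigma^nz,x_n)\to0$, and so $\omega(z)=B$.

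The converse holds in every compact system [8], as follows. The set $B=\omega(z)$ is nonempty and closed, and $d(\sigma^jz,B)\to0$ by compactness. Let $a,b\in B$ and $\delta>0$. Choose $0<\eta<\delta/2$ such that $d(p,q)<\eta$ implies $d(\sigma p,\sigma q)<\delta/2$. For suitable large $m<n$ there are points $y_m=a,\ y_{m+1},\dots,\ y_n=b$ in $B$ with $d(y_j,\sigma^jz)<\eta$ for $m\le j\le n$. They form a $\delta$-chain, since
$$d(\sigma y_j,y_{j+1})\le d(\sigma y_j,\sigma^{j+1}z)+d(\sigma^{j+1}z,y_{j+1})<\delta. \qquad ∎$$

## 3. Complements

### $D$ is compact and metrizable

This fact of Baldwin's is part of the setting of the Theorem. It also follows quickly from Lemma 1, whose proof used no topology.

By Alexander's subbase lemma, to prove compactness it suffices to consider a cover $\mathcal U$ of $D$ by sets $U(n,i)$. Suppose that for every $n$ we could choose $u(n)\in\{0,1\}$ with $U(n,u(n))\notin\mathcal U$. Then a point of $D$ compatible with $u$, which exists by Lemma 1(b), would not be covered.

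So $\mathcal U$ contains both $U(n,0)$ and $U(n,1)$ for some $n$. These two sets cover all $x\in D$ except those with $x(n)=*$. By (1), there are only finitely many such $x$. Hence $\mathcal U$ has a finite subcover.

Finally, $D$ is second countable, and it is Hausdorff by Lemma 1(a). So it is metrizable by Urysohn's theorem. ∎

### Shadowing

Lemmas 1(b) and 2 show at once that $\sigma|_D$ has shadowing, which is [6, Theorem 4.2]. The second paragraph of the proof of the Theorem shows more. Whenever $d(\sigma x_n,x_{n+1})\to0$, every point $z$ that follows $(x_n)$ satisfies $d(\sigma^nz,x_n)\to0$.

So $\sigma|_D$ has limit shadowing. Moreover, an asymptotic pseudo-orbit that is also a $\delta$-pseudo-orbit is shadowed both within $\varepsilon$ and asymptotically by a single point. This strengthening of shadowing is called *s-limit shadowing* [3, 4]. By conjugacy, all these properties hold on every quadratic dendrite Julia set.

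Unlike [6], our argument gives no explicit estimate for $\delta$. None is needed for these results.

### The general principle

Let $f$ be a continuous self-map of a compact metric space $X=H_1\cup\dots\cup H_m$, where each $H_i$ is closed and $f(H_i)=X$. Put $R=\bigcup_i H_i\times H_i$. Assume that itineraries separate points, in the sense that $(f^nx,f^ny)\in R$ for all $n\geq 0$ implies $x=y$. Then the Theorem and the shadowing statements above hold for $f$.

To see this, say that $z$ follows $(x_n)$ if $(f^nz,x_n)\in R$ for all $n$. Such a point exists. Choose $i_n$ with $x_n\in H_{i_n}$. The nested compact sets $\bigcap_{n\le N}f^{-n}H_{i_n}$ are nonempty because each $H_i$ maps onto $X$, and any $z$ in their intersection follows $(x_n)$.

In the proof of Lemma 2, the limit points now satisfy $(f^nz,f^nx)\in R$ for all $n$, because $R$ is closed. This contradicts $z\ne x$. The rest of the proof is unchanged. ∎
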